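# A Goursat theorem for functions with values in closed operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a gap-continuous function with values in closed subspaces of an arbitrary Banach space, weakly complex differentiable at every point, is locally both the range and the kernel of a holomorphic operator function. This removes the assumption of complemented graphs from the unique continuation theorem of Bruk and of Dereziński and Wrochna. It also yields a Schwarz reflection principle, and theorems on products and sums, in all Banach spaces. For Kato's narrower notion of holomorphy we show that the reflection principle holds on $\ell^p$ or $L^p$, $1\le p<\infty$, only if $p=2$. Finally, we prove the conjecture that the Bessel operators $H_m$ cannot be continued beyond $\operatorname{Re}m>-1$.

## 1. Introduction

### Definitions of holomorphy

Let $\mathcal H$ be a complex Banach space and let $\operatorname{Grass}(\mathcal H)$ be the set of its closed subspaces, with the gap topology. For an open set $\Theta\subset\mathbb C$ we study functions
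$$\Theta\ni z\mapsto \mathcal X_z\in\operatorname{Grass}(\mathcal H).\tag{1.1}$$
Every notion defined for (1.1) applies to closed operators through their graphs.

The customary notion of holomorphy goes back to Rellich and Kato [K, Ch. VII]. An *injective resolution* of (1.1) is a function $z\mapsto T_z\in\mathcal B(\mathcal K,\mathcal H)$, where $\mathcal K$ is a Banach space and $T_z$ is a bijection onto $\mathcal X_z$.

**Definition 1.1.** The function (1.1) is *Kato holomorphic* if it has a holomorphic injective resolution near each point. It is *Kato differentiable at $z_0$* if near $z_0$ it has an injective resolution which is complex differentiable at $z_0$.

In [DW, Def. 3.31], Dereziński and Wrochna call a function holomorphic if it is Kato differentiable everywhere. Their principal theorems are the uniqueness of analytic continuation [DW, Thm. 3.38] and the Schwarz reflection principle [DW, Thm. 3.42]. Both assume that the graphs are complemented, and both are proved with projections.

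We use a weaker condition, which involves neither projections nor resolutions. A *section* of (1.1) is a function $s$ with $s(z)\in\mathcal X_z$. The annihilator of $\mathcal X$ is denoted $\mathcal X^\perp$.

**Definition 1.2.** The function (1.1) is *gap differentiable at $z_0$* if it is continuous at $z_0$ and
$$\lim_{h\to0}\Big\langle u\,\Big|\,\frac{s(z_0+h)-s(z_0)}{h}\Big\rangle$$
exists for every $u\in\mathcal X_{z_0}^\perp$ and every section $s$ defined near $z_0$ and continuous at $z_0$. It is *gap holomorphic* if it is gap differentiable at every point.

No uniformity in $z_0$, $u$ or $s$ is required. Our main result says that this pointwise condition forces analyticity.

**Theorem 1.3.** *Let (1.1) be continuous. The following are equivalent.*

1. *The function (1.1) is gap holomorphic.*
2. *Locally $\mathcal X_z=\operatorname{Ran}T_z$, for a Banach space $\mathcal K$ and a holomorphic function $z\mapsto T_z\in\mathcal B(\mathcal K,\mathcal H)$.*
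3. *Locally $\mathcal X_z=\operatorname{Ker}S_z$, for a Banach space $\mathcal K'$ and a holomorphic function $z\mapsto S_z\in\mathcal B(\mathcal H,\mathcal K')$ whose values have closed range.*
4. *The function $z\mapsto\mathcal X_{\bar z}^\perp$ is gap holomorphic.*

### Main results and structure of the paper

Sec. 2 contains an estimate for scalar functions. In Sec. 3 we use it to prove Thm. 1.3. Holomorphy in the sense of [DW] implies gap holomorphy, and the two agree for complemented subspaces (Prop. 3.8). We then obtain the following.

- Analytic continuation is unique for arbitrary closed operators between arbitrary Banach spaces, in each of the above senses (Thm. 3.9).
- The reflection principle holds for gap holomorphy with no assumption on the graphs (Thm. 3.10).
- For Kato holomorphy it holds when the graph of the adjoint is complemented. This condition is necessary if the target space may be enlarged (Thm. 3.12). On $\ell^p$ and $L^p$, $1\le p<\infty$, $p\ne2$, the principle fails for a family which is affine in $z$ on a fixed domain (Thm. 3.13).

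Sec. 4 extends the product and sum theorems [DW, Thms. 5.12, 5.16]. It also shows that the first of them is false in general Banach spaces if Def. 1.1 is used.

Sec. 5 settles the continuation problem for the Bessel operators $H_m$. It was raised in [BDG], repeated in [DW] and stated as [D, Conj. 12]. We also answer the companion question of [DG] on minimal and maximal Bessel operators.

### Bibliographical notes

The uniqueness theorem of [DW] builds on the work of Bruk [Br]. Uncomplemented ranges and kernels of holomorphic operator functions were studied by Słodkowski [S] and Janz [J]; see also the survey [Kab]. The equivalence of (2) and (3), together with duality and uniqueness for families already given in that form, belongs to this theory, and we claim no novelty for it. We have not been able to consult these three papers. To our knowledge the implication (1)$\Rightarrow$(2) is new. It is needed even for the definition of [DW], where the resolution may change from point to point. That subspaces close in the gap need not be isomorphic is well known; see [KO].

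Our proof borrows several standard devices:

- the sewing lemma [FP] and Faber–Schauder interpolation;
- the lifting property of $\ell^1$;
- the Koszul–Malgrange gauge transformation for $\bar\partial+A$;
- the weighted maximum from the proof of Bloch's theorem;
- the category argument from the Looman–Menchoff theorem.

### Limitations

We treat one complex parameter, and our reflection principle concerns open sets rather than single points. We do not know whether Kato differentiability everywhere implies Kato holomorphy. We also do not characterize all Banach spaces on which reflection holds in Kato's sense.

## 2. Scalar theory

In Secs. 2 and 3 the letter $C$ denotes absolute constants, which may change from line to line. We write $D(z,r)$ for an open disc, $Q_\rho=\{z:|\operatorname{Re}z|,|\operatorname{Im}z|\le\rho\}$, and $\bar\partial=\partial/\partial\bar z$.

### 2.1. Sewing lemma

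**Lemma 2.1** ([FP, Lem. 2.1]). *Let $\mu:[0,l]^2\to\mathbb C$ be continuous, with*
$$|\mu(p,q)-\mu(p,r)-\mu(r,q)|\le M(q-p)^{3/2},\qquad p\le r\le q.$$
*Then there is $\Phi:[0,l]\to\mathbb C$ such that $|\Phi(q)-\Phi(p)-\mu(p,q)|\le CM(q-p)^{3/2}$ for $p\le q$.*

### 2.2. Second differences

**Proposition 2.2.** *Let $k:Q_4\times Q_4\to\mathbb C$ be continuous. Assume that*

1. *$|k(z,w)|\le M|z-w|$;*
2. *$|k(z,w)-k(z,v)-k(v,w)|\le M|z-v|^{3/4}|v-w|^{3/4}$;*
3. *$f(z):=\lim_{w\to z}k(z,w)/(w-z)$ exists at each interior point of $Q_4$.*

*Then*
$$|k(a,a+h)+k(a,a-h)|\le CM|h|^{3/2}\qquad\text{whenever }a\pm h\in Q_1.$$

*Proof.* The function $f$ is Borel and $|f|\le M$. Extend it by zero to $\mathbb C$.

*Step 1.* Let $\gamma:[0,l]\to\operatorname{int}Q_4$ be a $C^1$ curve of unit speed. By (2), Lemma 2.1 applies to $\mu(p,q)=k(\gamma(p),\gamma(q))$. The resulting $\Phi$ is Lipschitz by (1). By (3), its right derivative is $f(\gamma(p))\gamma'(p)$. Hence
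$$\Big|\int_\gamma f(\zeta)\,d\zeta-k(\gamma(0),\gamma(l))\Big|\le CMl^{3/2}.\tag{2.1}$$

*Step 2.* We show that on $Q_2$ the function $f$ agrees almost everywhere with a function $\tilde f$ satisfying
$$|\tilde f(z)-\tilde f(w)|\le CM|z-w|^{1/2}.\tag{2.2}$$
For $0<r\le\frac12$ let $\chi_r=(\pi r^2)^{-1}\mathbf 1_{D(0,r)}$. Green's formula identifies $\bar\partial\chi_r$ with a measure on the circle. Thus, as distributions,
$$\bar\partial(f*\chi_r)(z)=\frac1{2\pi i r^2}\oint_{|\zeta-z|=r}f(\zeta)\,d\zeta .$$
By (2.1) and $k(z,z)=0$, the right side is bounded by $CMr^{-1/2}$ on $Q_3$.

The function
$$\kappa_r(z)=\frac{\bar z}{\pi}\Big(\max(r,|z|)^{-2}-\max(r/2,|z|)^{-2}\Big)$$
is Lipschitz and vanishes for $|z|\ge r$. It satisfies $\bar\partial\kappa_r=\chi_r-\chi_{r/2}$, $\|\kappa_r\|_{L^1}\le Cr$ and $\|\nabla\kappa_r\|_{L^1}\le C$. Put $f_r=f*\chi_r*\chi_r$. Then
$$f_r-f_{r/2}=\kappa_r*\bar\partial\big(f*\chi_r+f*\chi_{r/2}\big).$$
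So on $Q_2$ we have
$$|f_r-f_{r/2}|\le CMr^{1/2},\qquad|\nabla(f_r-f_{r/2})|\le CMr^{-1/2}.$$
Therefore $f_{2^{-j}}$ converges uniformly on $Q_2$. Its limit $\tilde f$ equals $f$ almost everywhere, since $f_r\to f$ in $L^1$. The function $f_{1/2}$ is $CM$-Lipschitz, and
$$\sum_{j\ge1}\min\big(2^{-j/2},2^{j/2}|z-w|\big)\le C|z-w|^{1/2}.$$
This gives (2.2).

*Step 3.* Fix $h\neq0$. By Fubini's theorem, for almost every $a$ with $a\pm h\in\operatorname{int}Q_2$ we have $f=\tilde f$ almost everywhere on the segment $[a-h,a+h]$. For such $a$, (2.1) and (2.2) give
$$|k(a,a+h)+k(a,a-h)|\le|h|\int_0^1|\tilde f(a+\tau h)-\tilde f(a-\tau h)|\,d\tau+CM|h|^{3/2}\le CM|h|^{3/2}.$$
The remaining $a$ are covered by the continuity of $k$. ∎

## 3. Banach space theory

From now on $\mathcal H,\mathcal H_1,\mathcal H_2,\mathcal K$ are complex Banach spaces, and $\mathcal C(\mathcal H_1,\mathcal H_2)$ is the set of closed operators. As in [K, DW], $\mathcal H^*$ is the antidual. The pairing $\langle u|x\rangle=\overline{u(x)}$ is linear in $x$ and antilinear in $u$. The closed unit ball of $\mathcal X$ is $B_{\mathcal X}$.

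### 3.1. Gap topology

Put $\delta(\mathcal X,\mathcal Y)=\sup_{x\in B_{\mathcal X}}\operatorname{dist}(x,\mathcal Y)$ and $\hat\delta(\mathcal X,\mathcal Y)=\max(\delta(\mathcal X,\mathcal Y),\delta(\mathcal Y,\mathcal X))$. Let $d(\mathcal X,\mathcal Y)\le1$ be the Hausdorff distance between $B_{\mathcal X}$ and $B_{\mathcal Y}$. It is a metric with $\hat\delta\le d\le2\hat\delta$, and it defines the gap topology. Lipschitz conditions on (1.1) refer to $d$.

The Hahn–Banach theorem gives $\operatorname{dist}(x,\mathcal Y)=\sup_{u\in B_{\mathcal Y^\perp}}|\langle u|x\rangle|$ and
$$\delta(\mathcal X,\mathcal Y)=\sup\{|\langle u|x\rangle|:x\in B_{\mathcal X},\ u\in B_{\mathcal Y^\perp}\}=\delta(\mathcal Y^\perp,\mathcal X^\perp).\tag{3.1}$$

**Lemma 3.1.** *If $\hat\delta(\mathcal X,\mathcal Y)\le\frac12$, then $d(\mathcal X,\mathcal Y)\le9\,\delta(\mathcal X,\mathcal Y)$.*

*Proof.* Let $a>\delta(\mathcal Y,\mathcal X)$ and $b>\delta(\mathcal X,\mathcal Y)$. For $y\in B_{\mathcal Y}$ choose $x\in\mathcal X$ and $y'\in\mathcal Y$ with $\|y-x\|\le a$ and $\|x-y'\|\le b(1+a)$. Then
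$$\operatorname{dist}(y,\mathcal X)\le\|y'-x\|+a\|y-y'\|\le a^2+b(1+a)^2.$$
Take the supremum over $y$ and let $a,b$ decrease to the two gaps. In the limit $a(1-a)\le b(1+a)^2$ with $a\le\frac12$, so $a\le\frac92b$. ∎

**Lemma 3.2.** *Let $\mathcal X$ be a Banach space and $R\in\mathcal B(\mathcal K,\mathcal X)$. Suppose that for each $x\in B_{\mathcal X}$ there is $v\in cB_{\mathcal K}$ with $\|x-Rv\|\le\frac12$. Then $B_{\mathcal X}\subset R(2cB_{\mathcal K})$.*

*Proof.* Apply the assumption to the successive remainders and sum the geometric series. ∎

### 3.2. Lipschitz families of subspaces

Divide $Q_4$ into squares of side $2^{-n}$ and cut each along the diagonal parallel to $1+i$. Call this triangulation $\mathcal T_n$. The vertices of $\mathcal T_{n+1}$ are the vertices of $\mathcal T_n$ and the midpoints of its edges.

Consider a family on $Q_4$ such that, for some $\varepsilon\le1$,
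$$\hat\delta(\mathcal X_z,\mathcal X_w)\le\varepsilon|z-w|.\tag{3.2}$$
Fix $b\in Q_4$ and $x\in B_{\mathcal X_b}$. We choose $s(a)\in\mathcal X_a$ at all vertices $a$, recursively. At a vertex of $\mathcal T_0$ we require $\|s(a)-x\|\le2\operatorname{dist}(x,\mathcal X_a)$. At the midpoint $a$ of an edge $[a-h,a+h]$ of $\mathcal T_n$ we require
$$\Big\|s(a)-\frac{s(a+h)+s(a-h)}2\Big\|\le\operatorname{dist}\big(s(a+h)+s(a-h),\mathcal X_a\big).\tag{3.3}$$
This is possible because the right side is twice the distance from the mean to the closed subspace $\mathcal X_a$. Let $s_n$ be the function which is affine on each triangle of $\mathcal T_n$ and equals $s$ at its vertices.

**Lemma 3.3.** *The functions $s_n$ converge uniformly to a section $s$, and on $Q_4$*
$$\|s(z)-x\|\le C\varepsilon,\qquad\|s(z)-s(w)\|\le C\varepsilon|z-w|^{3/4},\qquad\operatorname{Lip}(s_0)\le C\varepsilon.$$

*Proof.* By construction, $\|s_0-x\|_\infty+\operatorname{Lip}(s_0)\le C\varepsilon$. For $Q=Q_1$ or $Q=Q_4$, let $\mu_n(Q)$ be the maximum of the right side of (3.3) over the edges of $\mathcal T_n$ contained in $Q$. The function $s_{n+1}-s_n$ is affine on the triangles of $\mathcal T_{n+1}$ and vanishes at the vertices of $\mathcal T_n$. Hence
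$$\sup_Q\|s_{n+1}-s_n\|\le\mu_n(Q),\qquad\operatorname{Lip}_Q(s_{n+1}-s_n)\le C2^n\mu_n(Q).\tag{3.4}$$

By (3.2), $\mu_n(Q_4)\le C\varepsilon2^{-n}\|s_n\|_\infty$. It follows that $\|s_n\|_\infty\le C$, and so $\mu_n(Q_4)\le C\varepsilon2^{-n}$. This proves the convergence and the first estimate. The second follows from (3.4) and
$$\sum_{n\ge0}\min(|z-w|,2^{-n})\le C|z-w|^{3/4}.$$
Finally, $\operatorname{dist}(s(z),\mathcal X_z)$ is continuous and vanishes on a dense set. ∎

We call $s$ a *dyadic section issued from $x$*. For a gap holomorphic family these sections are more regular.

**Lemma 3.4.** *Assume (3.2) with $\varepsilon$ below a suitable absolute constant. If the family is gap holomorphic in the interior of $Q_4$, then every dyadic section satisfies*
$$\operatorname{Lip}_{Q_1}(s-s_n)\le C\varepsilon2^{-n/2}.$$

*Proof.* By (3.1), the family $z\mapsto\mathcal X_z^\perp$ also satisfies (3.2). Let $t$ be one of its dyadic sections and put
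$$k(z,w)=\langle t(z)|s(w)\rangle.$$
We check the assumptions of Prop. 2.2 with $M=C\varepsilon$. The first follows from $|k(z,w)|\le\|t(z)\|\operatorname{dist}(s(w),\mathcal X_z)$. Since $k(v,v)=0$,
$$k(z,w)-k(z,v)-k(v,w)=\langle t(z)-t(v)\,|\,s(w)-s(v)\rangle,$$
so the second follows from Lemma 3.3. The third is Def. 1.2 with $u=t(z)$.

Let $a\pm h\in Q_1$ and $y=s(a+h)+s(a-h)$. Prop. 2.2 gives $|\langle t(a)|y\rangle|\le C\varepsilon|h|^{3/2}$. Given $u\in B_{\mathcal X_a^\perp}$, take $t$ issued from $u$. For small $\varepsilon$, the vector $u-t(a)\in\mathcal X_a^\perp$ has norm at most $\frac12$. Therefore
$$|\langle u|y\rangle|\le C\varepsilon|h|^{3/2}+\tfrac12\operatorname{dist}(y,\mathcal X_a).$$
Taking the supremum over $u$ gives $\operatorname{dist}(y,\mathcal X_a)\le C\varepsilon|h|^{3/2}$. Thus $\mu_n(Q_1)\le C\varepsilon2^{-3n/2}$, and it remains to sum (3.4). ∎

**Proposition 3.5.** *There is an absolute constant $\varepsilon_0\in(0,1]$ with the following property. Let (1.1) be gap holomorphic and $L$-Lipschitz on $D(z_0,r)$, with $Lr\le\varepsilon_0$. Then there are a Banach space $\mathcal K$ and a holomorphic function $D(z_0,r/8)\ni z\mapsto T_z\in\mathcal B(\mathcal K,\mathcal H)$ such that*
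$$\operatorname{Ran}T_z=\mathcal X_z,\qquad\|T_z\|\le4,\qquad B_{\mathcal X_z}\subset T_z(4B_{\mathcal K}).$$

*Proof.* After an affine change of variable, $z_0=0$ and $r=8$. Then (3.2) holds on $Q_4$ with $\varepsilon=\varepsilon_0/8$.

*Step 1: a Lipschitz parametrization.* Let $\mathcal K=\ell^1(B_{\mathcal X_0})$, with unit vectors $e_x$. For each $x\in B_{\mathcal X_0}$ choose a dyadic section $s^x$ issued from $x$. Define
$$V_ze_x=s^x(z),\qquad V^{(n)}_ze_x=s^x_n(z).$$
The norm of an operator on $\mathcal K$ is the supremum of the norms of its values on the $e_x$. For small $\varepsilon$, Lemma 3.3 gives $\|V_z\|\le2$. Together with (3.2), it shows that every element of $B_{\mathcal X_z}$ is within $C\varepsilon\le\frac12$ of some $V_ze_x$. By Lemma 3.2,
$$\operatorname{Ran}V_z=\mathcal X_z,\qquad B_{\mathcal X_z}\subset V_z(2B_{\mathcal K}).\tag{3.5}$$
Lemmas 3.3 and 3.4 give, in the operator norm,
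$$\operatorname{Lip}_{Q_1}(V)\le C\varepsilon,\qquad\operatorname{Lip}_{Q_1}(V-V^{(n)})\le C\varepsilon2^{-n/2}.$$

Let $\Omega$ be $Q_1$ with the edges of all $\mathcal T_n$ removed. It has full measure in $Q_1$. Each $V^{(n)}$ is affine near each point of $\Omega$. Hence $V$ is real differentiable at every point of $\Omega$, and its derivative there is the uniform limit of the derivatives of $V^{(n)}$. This limit is also the distributional derivative of $V$.

Let $z\in\Omega$, $u\in\mathcal X_z^\perp$ and $v\in\mathcal K$. By Def. 1.2, $w\mapsto\langle u|V_wv\rangle$ is complex differentiable at $z$, so $\langle u|(\bar\partial V)_zv\rangle=0$. Thus
$$\operatorname{Ran}(\bar\partial V)_z\subset\mathcal X_z,\qquad z\in\Omega.\tag{3.6}$$

*Step 2: lifting $\bar\partial V$.* Let $\mathcal S$ be the class of operator-valued functions on $\Omega$ which are uniform limits of simple Borel functions. It contains $V$ and $\bar\partial V$.

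Suppose that $F\in\mathcal S$ has values in $\mathcal B(\mathcal K,\mathcal H)$, with $\|F\|_\infty\le1$ and $\operatorname{Ran}F_z\subset\mathcal X_z$. Split $\Omega$ into finitely many Borel sets on which $F$ and $V$ oscillate by at most $\frac16$. Pick a point $z_j$ in each set. Lifting each vector $F_{z_j}e_x$ by (3.5), we find $A_j\in\mathcal B(\mathcal K)$ with $V_{z_j}A_j=F_{z_j}$ and $\|A_j\|\le2$.

The simple function $A'$ with values $A_j$ satisfies $\|F-VA'\|_\infty\le\frac12$. The remainder $F-VA'$ lies in $\mathcal S$, and its value at $z$ again has range in $\mathcal X_z$. By (3.6) we may iterate this construction starting from $\bar\partial V$. We obtain $A\in\mathcal S$ with
$$\bar\partial V=VA,\qquad\|A\|_\infty\le C\varepsilon.$$

*Step 3: a gauge transformation.* On the closed unit disc consider the equation
$$G_z=\mathbf 1-\frac1\pi\int_{D(0,1)}\frac{A_\zeta G_\zeta}{z-\zeta}\,d^2\zeta .$$
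The integral operator has norm at most $C\varepsilon$ on continuous $\mathcal B(\mathcal K)$-valued functions. For small $\varepsilon$ there is therefore a continuous solution with $\|G_z-\mathbf 1\|\le\frac12$. It satisfies $\bar\partial G=-AG$ on $D(0,1)$ in the sense of distributions.

Put $T=VG$. The Leibniz rule, justified by mollifying $V$, gives
$$\bar\partial T=VAG-VAG=0.$$
Since $T$ is continuous, it is holomorphic by Weyl's lemma. The other assertions follow from (3.5) and $\|G_z^{\pm1}\|\le2$. ∎

### 3.3. Gap holomorphic families of subspaces

We now remove the Lipschitz assumption. Put
$$\lambda(z)=\limsup_{w\to z}\frac{d(\mathcal X_w,\mathcal X_z)}{|w-z|}.$$
If $\lambda\le L$ everywhere on a disc, then (1.1) is $L$-Lipschitz there, as one sees by subdividing segments.

**Lemma 3.6** (Cauchy estimate). *There is an absolute constant $\eta_0>0$ with the following property. Let (1.1) be gap holomorphic and locally Lipschitz on $D(z_0,\rho)$, with $d(\mathcal X_z,\mathcal X_w)\le\eta\le\eta_0$ for all $z,w$ in this disc. Then $\lambda(z_0)\le C\eta/\rho$.*

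*Proof.* Halving $\rho$, we may assume that $\lambda$ is bounded on the disc. Set $\sigma(z)=\rho-|z-z_0|$ and $M=\sup\sigma\lambda<\infty$.

Fix $z\in D(z_0,\rho)$. On $D(z,\sigma(z)/2)$ we have $\lambda\le2M/\sigma(z)$. So Prop. 3.5 applies on $D(z,r)$ with
$$r=\frac{\varepsilon_0\sigma(z)}{2(1+M)}.$$
Let $T$ be the resulting function and $q:\mathcal H\to\mathcal H/\mathcal X_z$ the quotient map. Then $w\mapsto qT_w$ is holomorphic on $D(z,r/8)$, vanishes at $z$, and is bounded by $4\eta$. The Schwarz lemma gives
$$\delta(\mathcal X_w,\mathcal X_z)\le4\|qT_w\|\le C\eta|w-z|/r.$$
By Lemma 3.1, $\sigma(z)\lambda(z)\le C\eta(1+M)$. Hence $M\le C\eta(1+M)$. For small $\eta_0$ this yields $\rho\lambda(z_0)\le M\le2C\eta$. ∎

**Proposition 3.7.** *Every gap holomorphic function is locally Lipschitz.*

*Proof.* *Step 1.* Fix $z\in\Theta$ and $u\in\mathcal X_z^\perp$. We claim that $\|u|_{\mathcal X_w}\|/|w-z|$ is bounded for $w\ne z$. Otherwise there are distinct points $w_n\to z$ and vectors $x_n\in\mathcal X_{w_n}$ with
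$$x_n\to0,\qquad|\langle u|x_n\rangle|/|w_n-z|\to\infty.$$
The section equal to $x_n$ at $w_n$ and to $0$ elsewhere is continuous at $z$. This contradicts Def. 1.2.

By the uniform boundedness principle and (3.1), $\delta(\mathcal X_w,\mathcal X_z)=O(|w-z|)$. Using continuity, Lemma 3.1 and $d\le1$, we find an integer $N$, depending on $z$, such that
$$d(\mathcal X_w,\mathcal X_z)\le N|w-z|\qquad\text{for all }w\in\Theta.\tag{3.7}$$

*Step 2.* Let $F$ be the set of points having no neighbourhood on which (1.1) is Lipschitz. It is closed in $\Theta$. Suppose that $F\ne\emptyset$. The sets $F_N$ of those $z\in F$ which satisfy (3.7) are closed in $F$ and cover it. By Baire's theorem there are $N$, $z_0\in F$ and $r>0$ such that
$$D(z_0,2r)\subset\Theta,\qquad F\cap D(z_0,2r)\subset F_N,\qquad4Nr\le\eta_0.$$

Let $z\in D(z_0,r)$. If $z\in F$, then $\lambda(z)\le N$. If not, the distance $\rho=\operatorname{dist}(z,F)\in(0,r)$ is attained at a point of $F_N$. By (3.7) at that point, the family oscillates by at most $4N\rho$ on $D(z,\rho)$. It is locally Lipschitz on this disc, so Lemma 3.6 gives $\lambda(z)\le CN$.

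Thus (1.1) is Lipschitz on $D(z_0,r)$, which contradicts $z_0\in F$. ∎

*Proof of Thm. 1.3.* (1)$\Rightarrow$(2) follows from Props. 3.7 and 3.5.

(3)$\Rightarrow$(1): By the closed range theorem, every $u\in\mathcal X_{z_0}^\perp$ has the form $S_{z_0}^*v$. For a section $s$ continuous at $z_0$,
$$\frac{\langle u|s(z)\rangle}{z-z_0}=-\Big\langle v\,\Big|\,\frac{S_z-S_{z_0}}{z-z_0}s(z)\Big\rangle\longrightarrow-\langle v|S'_{z_0}s(z_0)\rangle.$$

(2)$\Rightarrow$(4): The family $\mathcal X_{\bar z}^\perp=\operatorname{Ker}T_{\bar z}^*$ is continuous by (3.1). The operators $T_{\bar z}^*$ are holomorphic in $z$ and have closed range. Apply (3)$\Rightarrow$(1) in $\mathcal H^*$.

(4)$\Rightarrow$(3): By (1)$\Rightarrow$(2) in $\mathcal H^*$, locally $\mathcal X_{\bar z}^\perp=\operatorname{Ran}R_z$ with $R_z\in\mathcal B(\mathcal K,\mathcal H^*)$ holomorphic. Let $S_z$ be the restriction of $R_{\bar z}^*$ to $\mathcal H\subset\mathcal H^{**}$. It is holomorphic in $z$, and
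$$\|S_zx\|=\sup_{v\in B_{\mathcal K}}|\langle R_{\bar z}v|x\rangle|.$$
By the open mapping theorem, for each $z$ this seminorm is equivalent to $\operatorname{dist}(x,\mathcal X_z)$. So $S_z$ has kernel $\mathcal X_z$ and closed range. ∎

**Proposition 3.8.**

1. *Kato differentiability at $z_0$ implies gap differentiability at $z_0$.*
2. *A gap holomorphic function is Kato holomorphic near every $z_0$ for which $\mathcal X_{z_0}$ is complemented.*

*Proof.* (1) Let $T_z$ be an injective resolution differentiable at $z_0$. It is uniformly bounded below near $z_0$. Hence (1.1) is continuous at $z_0$, and a section continuous at $z_0$ has the form $s(z)=T_zv(z)$ with $v$ continuous at $z_0$. For $u\in\mathcal X_{z_0}^\perp$ we have $\langle u|s(z)\rangle=\langle u|(T_z-T_{z_0})v(z)\rangle$, which is differentiable at $z_0$.

(2) A closed complement $\mathcal Y$ of $\mathcal X_{z_0}$ is complementary to $\mathcal X_z$ for $z$ near $z_0$. The projection $P_z$ onto $\mathcal X_z$ along $\mathcal Y$ is norm continuous [DW, Props. 3.18, 3.20]. Since $P_wP_z=P_w$,
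$$\langle u|(P_z-P_w)x\rangle=\langle(\mathbf 1-P_w)^*u\,|\,P_zx\rangle,\qquad u\in\mathcal H^*,\ x\in\mathcal H.$$
Here $(\mathbf 1-P_w)^*u\in\mathcal X_w^\perp$, so the right side is complex differentiable at $z=w$. Thus $P_z$ is weakly holomorphic, hence holomorphic. Its restriction to $\mathcal X_{z_0}$ is an injective resolution. ∎

### 3.4. Unique continuation

**Theorem 3.9** (Uniqueness of analytic continuation). *Let $\Theta$ be connected and let $z\mapsto\mathcal X_z,\mathcal Y_z\in\operatorname{Grass}(\mathcal H)$ be gap holomorphic. If $E=\{z:\mathcal X_z\subset\mathcal Y_z\}$ has an accumulation point in $\Theta$, then $E=\Theta$.*

*In particular, let $z\mapsto A_z,B_z\in\mathcal C(\mathcal H_1,\mathcal H_2)$ be gap holomorphic, or Kato differentiable everywhere. If they agree on a set with an accumulation point in $\Theta$, then they agree on $\Theta$.*

*Proof.* On a small disc write $\mathcal X_z=\operatorname{Ran}T_z$ and $\mathcal Y_z=\operatorname{Ker}S_z$ as in Thm. 1.3. There $E$ is the zero set of the holomorphic function $S_zT_z$. So every accumulation point of $E$ in $\Theta$ is interior to $E$, and connectedness gives $E=\Theta$. For the second statement use Prop. 3.8 (1) and apply the first to both inclusions of graphs. ∎

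### 3.5. Families in the dual space

For a densely defined $T\in\mathcal C(\mathcal H_1,\mathcal H_2)$ we have
$$\operatorname{Gr}(T)^\perp=U\operatorname{Gr}(T^*),\qquad U(v,u)=(-u,v).\tag{3.8}$$
A fixed isomorphism such as $U$ preserves all the notions in Defs. 1.1 and 1.2.

**Theorem 3.10** (Schwarz reflection principle). *Let $z\mapsto T_z\in\mathcal C(\mathcal H_1,\mathcal H_2)$ have densely defined values. It is gap holomorphic if and only if $z\mapsto T_{\bar z}^*$ is. In that case $z\mapsto T_{\bar z}^*$ is Kato holomorphic near $\bar z_0$ whenever $\operatorname{Gr}(T_{z_0}^*)$ is complemented.*

*Proof.* By (3.1) and (3.8), one function is continuous if and only if the other is. Now use (1)$\Leftrightarrow$(4) of Thm. 1.3, and then Prop. 3.8 (2). ∎

The next lemma shows why complementedness cannot be dropped from the last statement.

**Lemma 3.11.** *Let $J\in\mathcal B(\mathcal K,\mathcal H)$ be bounded below. The family*
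$$\mathcal X_z=\{(Jx,zx):x\in\mathcal K\}\subset\mathcal H\oplus\mathcal K$$
*is Kato holomorphic on $\mathbb C$. If $z\mapsto\mathcal X_{\bar z}^\perp$ is Kato differentiable at $0$, then $J^*$ has a bounded right inverse.*

*Proof.* The map $x\mapsto(Jx,zx)$ is a holomorphic injective resolution. Moreover,
$$\mathcal X_{\bar z}^\perp=\{(u,v)\in\mathcal H^*\oplus\mathcal K^*:J^*u+zv=0\}.$$
Let $W_z$ be an injective resolution of this family, differentiable at $0$. Since $\{0\}\oplus\mathcal K^*\subset\mathcal X_0^\perp$, we can define bounded operators by
$$(E_zv,F_zv)=W_zW_0^{-1}(0,v).$$
Then $E_0=0$, $F_0=\mathbf 1$ and $J^*E_z+zF_z=0$. Differentiation at $0$ gives $J^*E_0'=-\mathbf 1$. ∎

**Theorem 3.12.** *For a densely defined $T\in\mathcal C(\mathcal H_1,\mathcal H_2)$ the following are equivalent.*

1. *$\operatorname{Gr}(T^*)$ is complemented.*
2. *For every Banach space $\mathcal K$ and every Kato holomorphic family of densely defined operators $T_z\in\mathcal C(\mathcal H_1,\mathcal H_2\oplus\mathcal K)$ with $T_0=(T,0)$, the family $T_{\bar z}^*$ is Kato holomorphic near $0$.*

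*Proof.* (1)$\Rightarrow$(2): The space $\operatorname{Gr}(T_0)^\perp=\operatorname{Gr}(T)^\perp\oplus\mathcal K^*$ is complemented. Apply Prop. 3.8 (1) and Thm. 3.10.

(2)$\Rightarrow$(1): Take $\mathcal K=\operatorname{Gr}(T)$ and $T_zx=(Tx,z(x,Tx))$. The graphs are those of Lemma 3.11, where $J$ is the embedding of $\operatorname{Gr}(T)$ into $\mathcal H_1\oplus\mathcal H_2$. So $J^*$ has a bounded right inverse, and $\operatorname{Ker}J^*=\operatorname{Gr}(T)^\perp$ is complemented. ∎

On the classical spaces no enlargement is needed. We use the following fact: for $1\le p<\infty$, $p\ne2$, the space $\ell^p$ has an uncomplemented subspace isomorphic to $\ell^p$. This is proved in [Ro] for $p>2$, in [BDGJN] for $1<p<2$, and in [Bo] for $p=1$. It passes to complex scalars by complexification. Since $L^p[0,1]\simeq L^p[0,1]\oplus\ell^p$, the space $L^p[0,1]$ also contains an uncomplemented copy of itself.

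**Theorem 3.13.** *Let $\mathcal H=\ell^p$ or $L^p[0,1]$, with $1\le p<\infty$ and $p\ne2$. There is a Kato holomorphic family $\mathbb C\ni z\mapsto T_z$ of closed operators on $\mathcal H$, affine in $z$ on a fixed dense domain, such that $z\mapsto T_{\bar z}^*$ is not Kato differentiable at $0$.*

*Proof.* Since $\mathcal H\simeq\mathcal H\oplus\mathcal H$, it suffices to find operators from $\mathcal H$ to $\mathcal H\oplus\mathcal H$. Choose $V\in\mathcal B(\mathcal H)$ bounded below with uncomplemented range. Choose a compact injective $R\in\mathcal B(\mathcal H)$ with dense range, for instance $\operatorname{diag}(2^{-n})$ in a Schauder basis. Define
$$\operatorname{Dom}T_z=\operatorname{Ran}R,\qquad T_z(Rx)=(Vx,zx).\tag{3.9}$$
The graphs are those of Lemma 3.11 with $Jx=(Rx,Vx)$.

Suppose that $T_{\bar z}^*$ is Kato differentiable at $0$. Then $J^*$ has a bounded right inverse, so $J^{**}$ has a bounded left inverse. As $\mathcal H$ is complemented in $\mathcal H^{**}$, the operator $J$ has one too. Thus $M_1R+M_2V=\mathbf 1$ for some $M_1,M_2\in\mathcal B(\mathcal H)$.

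It follows that $M_2V$ is Fredholm. Hence $M_3V=\mathbf 1-F$ with $M_3$ bounded and $F$ of finite rank. Since $V$ is bounded below, the Hahn–Banach theorem gives a bounded $F'$ with $F=F'V$. Then $V(M_3+F')$ is a bounded projection onto $\operatorname{Ran}V$, a contradiction. ∎

By Thm. 3.10 this adjoint family is gap holomorphic. So the operators in Thm. 1.3 (2) cannot always be chosen injective.

## 4. Products and sums of gap holomorphic functions

### 4.1. Intersections and images

**Proposition 4.1.** *Let $z\mapsto\mathcal X_z,\mathcal Y_z\in\operatorname{Grass}(\mathcal H)$ be gap holomorphic.*

1. *If $\mathcal X_z+\mathcal Y_z$ is closed and depends continuously on $z$, then $\mathcal X_z\cap\mathcal Y_z$ is gap holomorphic.*
2. *If $P\in\mathcal B(\mathcal H,\mathcal K)$ is injective on each $\mathcal X_z$ and each $P\mathcal X_z$ is closed, then $P\mathcal X_z$ is gap holomorphic.*

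*Proof.* (1) Fix $z_0$. By the open mapping theorem, each $v\in\mathcal X_{z_0}+\mathcal Y_{z_0}$ splits as $x+y$ with $\|x\|+\|y\|\le c\|v\|$. By the continuity of the three families and Lemma 3.2, applied to the addition map, the same holds near $z_0$ with constant $2c$.

Given $x\in\mathcal X_z$ and $y\in\mathcal Y_z$, split $x-y=x'+y'$ in this way. Then $x-x'=y+y'\in\mathcal X_z\cap\mathcal Y_z$. Consequently, for all $v\in\mathcal H$ and $z$ near $z_0$,
$$\operatorname{dist}(v,\mathcal X_z\cap\mathcal Y_z)\le(1+2c)\big(\operatorname{dist}(v,\mathcal X_z)+\operatorname{dist}(v,\mathcal Y_z)\big).\tag{4.1}$$
This implies that the intersection is continuous.

Write $\mathcal X_z=\operatorname{Ker}S_z$ and $\mathcal Y_z=\operatorname{Ker}\tilde S_z$ as in Thm. 1.3 (3). The operator $v\mapsto(S_zv,\tilde S_zv)$ has kernel $\mathcal X_z\cap\mathcal Y_z$, and it has closed range by (4.1). So Thm. 1.3 applies.

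(2) The operator $P$ is bounded below on $\mathcal X_{z_0}$, hence uniformly on $\mathcal X_z$ for $z$ near $z_0$. So $P\mathcal X_z$ is continuous. Locally it equals $\operatorname{Ran}PT_z$, with $T_z$ as in Thm. 1.3 (2). ∎

### 4.2. Products and sums of closed operators

In [DW, Thms. 5.12, 5.16] the subspaces below are required to be the whole space. A continuity theorem for products under that assumption is due to Neubauer [N].

**Theorem 4.2.** *Let $z\mapsto A_z,B_z$ be gap holomorphic.*

1. *Let $A_z\in\mathcal C(\mathcal H,\mathcal H_2)$ and $B_z\in\mathcal C(\mathcal H_1,\mathcal H)$. Suppose that each $A_zB_z$ is closed, and that $\operatorname{Dom}A_z+\operatorname{Ran}B_z$ is closed and continuous in $z$. Then $A_zB_z$ is gap holomorphic.*
2. *Let $A_z,B_z\in\mathcal C(\mathcal H_1,\mathcal H_2)$. Suppose that each $A_z+B_z$ is closed, and that $\operatorname{Dom}A_z+\operatorname{Dom}B_z$ is closed and continuous in $z$. Then $A_z+B_z$ is gap holomorphic.*

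*Proof.* (1) In $\mathcal H_1\oplus\mathcal H\oplus\mathcal H_2$ take $\mathcal X_z=\operatorname{Gr}(B_z)\oplus\mathcal H_2$ and $\mathcal Y_z=\mathcal H_1\oplus\operatorname{Gr}(A_z)$. Their sum is
$$\mathcal H_1\oplus(\operatorname{Dom}A_z+\operatorname{Ran}B_z)\oplus\mathcal H_2.$$
The map $P(x,y,w)=(x,w)$ sends $\mathcal X_z\cap\mathcal Y_z$ bijectively onto $\operatorname{Gr}(A_zB_z)$. Apply both parts of Prop. 4.1.

(2) In $\mathcal H_1\oplus\mathcal H_2\oplus\mathcal H_2$ take
$$\mathcal X_z=\{(x,y,w):(x,y)\in\operatorname{Gr}(A_z)\},\qquad\mathcal Y_z=\{(x,y,w):(x,w)\in\operatorname{Gr}(B_z)\}.$$
Their sum is $(\operatorname{Dom}A_z+\operatorname{Dom}B_z)\oplus\mathcal H_2\oplus\mathcal H_2$. Argue as before, with $P(x,y,w)=(x,y+w)$. ∎

**Example 4.3.** For the family (3.9) we have $T_{\bar z}^*=AB_z$, where
$$A=(R^*)^{-1},\qquad B_z(u,v)=V^*u+zv.$$
The operator $A$ is closed and constant. The operators $B_z$ are bounded, surjective and holomorphic in $z$. The product is closed, but it is not Kato differentiable at $0$.

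Thus [DW, Thm. 5.12] fails in general Banach spaces with Def. 1.1. Its proof applies the reflection principle to kernels which need not be complemented. In Hilbert spaces the theorem is correct, and it is contained in Thm. 4.2 by Prop. 3.8.

## 5. Bessel operators

### 5.1. Closed realizations

In this section the underlying space is $L^2(0,\infty)$, and
$$L_\alpha=-\partial_x^2+\big(\alpha-\tfrac14\big)x^{-2},\qquad\alpha\in\mathbb C.$$
The maximal realization $L_\alpha^{\max}$ has domain $\{f\in L^2:L_\alpha f\in L^2\}$. The minimal realization $L_\alpha^{\min}$ is the closure of its restriction to $C_c^\infty(0,\infty)$. Thus $(L_\alpha^{\min})^*=L_{\bar\alpha}^{\max}$.

Fix a smooth function $\xi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $\operatorname{Re}m>-1$, let $H_m$ be the restriction of $L_{m^2}^{\max}$ to
$$\operatorname{Dom}L_{m^2}^{\min}+\mathbb C\,x^{1/2+m}\xi.$$
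The family $H_m$ is holomorphic for $\operatorname{Re}m>-1$ [BDG]. The families $L_\alpha^{\min}$ and $L_\alpha^{\max}$ are holomorphic on $\Pi=\{m^2:|\operatorname{Re}m|<1\}$ [DG].

### 5.2. Natural boundaries

**Proposition 5.1.** *If $\operatorname{Re}m_0=-1$, then*
$$\liminf_{\varepsilon\downarrow0}\ \delta\Big(\operatorname{Gr}\big(H_{m_0+\varepsilon}\big),\operatorname{Gr}\big(L^{\max}_{(m_0+2\varepsilon)^2}\big)\Big)>0.$$

*Proof.* Put $m=m_0+\varepsilon$, $n=m_0+2\varepsilon$ and $\mu_j=-m_0+j\varepsilon$ for $j=1,2$. Define
$$f=x^{1/2+m}\xi,\qquad g=\big(x^{1/2+\mu_1}-x^{1/2+\mu_2}\big)\xi.$$
Then $f\in\operatorname{Dom}H_m$. Since $\operatorname{Re}\mu_j>1$, the functions $(1-\xi(Nx))g(x)$ converge to $g$ as $N\to\infty$ in the graph norm of every $L_\alpha$. So $g\in\operatorname{Dom}L_\alpha^{\min}$, and for all $\alpha$
$$\int_0^\infty v\,L_\alpha g\,dx=\int_0^\infty(L_\alpha v)\,g\,dx,\qquad v\in\operatorname{Dom}L_\alpha^{\max}.\tag{5.1}$$

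By (5.1) with $\alpha=n^2$, the linear functional
$$\ell(v,w)=\int_0^\infty\big(v\,L_{n^2}g-wg\big)\,dx$$
vanishes on $\operatorname{Gr}(L_{n^2}^{\max})$. By (5.1) with $\alpha=m^2$,
$$\ell(f,H_mf)=(n^2-m^2)\int_0^\infty\frac{fg}{x^2}\,dx=\varepsilon(2m_0+3\varepsilon)\Big(\frac1{2\varepsilon}-\frac1{3\varepsilon}+O(1)\Big)\longrightarrow\frac{m_0}3\ne0.$$

To estimate the norms we use $L_\alpha x^{1/2+\mu}=(\alpha-\mu^2)x^{\mu-3/2}$. We have $\|f\|^2=(2\varepsilon)^{-1}+O(1)$, while $H_mf$ is uniformly bounded and supported in $[1,2]$. Hence $\|(f,H_mf)\|=O(\varepsilon^{-1/2})$.

Next, $\|g\|=O(\varepsilon)$, and $L_{n^2}g=O(\varepsilon)$ on $[1,2]$. On $(0,1)$ we use
$$n^2-\mu_j^2=O(\varepsilon),\qquad\|x^{\mu_j-3/2}\|_{L^2(0,1)}=(2j\varepsilon)^{-1/2}.$$
Together these give $\|\ell\|=O(\varepsilon^{1/2})$.

The gap in the statement is at least $|\ell(f,H_mf)|\big/\big(\|\ell\|\,\|(f,H_mf)\|\big)$, which stays away from $0$. ∎

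**Theorem 5.2.** *The function $m\mapsto H_m$ has no limit in the gap topology at any point of the line $\operatorname{Re}m=-1$. The functions $\Pi\ni\alpha\mapsto L_\alpha^{\min},L_\alpha^{\max}$ have no limit at any point of $\partial\Pi$. Consequently none of the three has a continuous extension to a larger connected open set, even with values in closed subspaces. In particular, none has a holomorphic one.*

*Proof.* The function $\delta$ is increasing in its first argument and decreasing in its second. With $m,n$ as in the preceding proof, Prop. 5.1 therefore shows that
$$\delta\big(\operatorname{Gr}(H_m),\operatorname{Gr}(H_n)\big)\quad\text{and}\quad\delta\big(\operatorname{Gr}(L_{m^2}^{\max}),\operatorname{Gr}(L_{n^2}^{\max})\big)$$
stay away from $0$ as $\varepsilon\downarrow0$. This excludes a limit of $H_m$ at $m_0$ and a limit of $L_\alpha^{\max}$ at $m_0^2$. Every point of $\partial\Pi$ has the form $m_0^2$ with $\operatorname{Re}m_0=-1$.

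The statement for $L_\alpha^{\min}$ follows from (3.1) and (3.8), since $\Pi$ is invariant under conjugation. Finally, a connected open set strictly containing one of these regions contains one of its boundary points. ∎
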